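\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\di}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\real}{\mathbb{R}}
\newcommand{\inte}{\mathbb{Z}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\inv}{^{-1}}
\newcommand{\cw}{\curlywedge}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vspan}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
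\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp asymptotic holonomy and rigidity for Spin(7) Nahm transforms on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\Spin(7)$ instanton on a flat 8-torus has a Nahm transform once it is twisted by a high power of a polarising instanton line bundle.
Whitehead showed that the asymptotic holonomies $H'_0 \subset H'_1 \subset \cdots$ of the transform satisfy $H'_1 \subset \so(7)$, and gave reducible examples with limit $\mathfrak{u}(1)^{\oplus 4}$.
We compute $H'_0$, $H'_1$ and the projection of $H'_2$ normal to $\so(7)$ for every instanton.
The dimensions of $H'_0, \ldots, H'_3$ are at most $1, 21, 26, 28$, and one irreducible instanton attains all four bounds.
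Its asymptotic holonomy is $\so(8)$, and its transformed bundle carries no $\Spin(7)$ instanton at all.
We also classify the families of instantons, closed under translations and tensor products, whose transforms are asymptotically $\Spin(7)$.
The property is decided by $H'_3$, it forces the transforms to be exact instantons, and it holds precisely when the twisted bundles are sums of $\Sp(2)$ instantons.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

On a flat 4-torus, the Nahm transform carries anti-self-dual (ASD) connections without flat factors to ASD connections on the dual torus~\cite{BvB,DK}.
The instanton condition is likewise preserved for $\Sp(n)$ instantons on hyperk\"ahler tori of any dimension~\cite{BBH,BJ}.
Since $\Sp(2) \subset \Spin(7)$, one may ask how much of this survives for $\Spin(7)$ instantons.
Whitehead~\cite{W} studied this question in the following setting.

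Let $T^8$ be a flat torus with a constant Cayley form $\Phi$.
We identify constant 2-forms on $T^8$ and on the dual torus $\wh{T^8}$ with skew-symmetric matrices.
They split as $\so(8) = \Lambda^2_{21} \oplus \Lambda^2_7$ into the eigenspaces of $\star(\cdot \wedge \Phi)$ for the eigenvalues $1$ and $-3$, and $\pi_7$ denotes the projection to $\Lambda^2_7$.
All bundles are Hermitian and come with a unitary connection.
A \emph{$\Spin(7)$ instanton} is a bundle whose curvature takes values in $\Lambda^2_{21}$.

Fix a $\Spin(7)$ instanton line bundle $L$ with $F_L = -i\omega$, where $\omega$ is a K\"ahler form for the flat metric.
The polarisation need not be principal.
For any bundle $E$ and $k \gg 0$, the Dirac kernels of the flat twists of $E(k) := E \otimes L^{\otimes k}$ form a bundle $\wh{E(k)} \to \wh{T^8}$ with a canonical connection, whose curvature we call $\wh F$.
Following~\cite{W}, put
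\[
    H_\ell = \bigl\{ \eta \in \so(8) : \|\eta_{ab} \wh F_{ab}(t)\|_{HS} = O(k^{\frac12 - \ell}) \text{ for all } t \in \wh{T^8} \bigr\}, \qquad H'_\ell = H_\ell^\perp,
\]
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.
The union $H'$ of the increasing spaces $H'_\ell$ is the \emph{asymptotic holonomy}.

Using heat kernel methods from~\cite{CS}, Whitehead proved for principal polarisations that every $\Spin(7)$ instanton has $H'_0 \subset \langle\omega\rangle$ and $H'_1 \subset \Lambda^2_{21}$.
He also found a sum of two line bundles with $H' = H'_2 = \mathfrak u(1)^{\oplus 4}$ \cite[Theorem~2]{W}.
His method gives no bound on $H'_2$ for a general instanton.
This leaves three questions.
\begin{enumerate}[leftmargin=*, align=left, widest={\textbf{(Domain)}}]
    \item[\textbf{(Size)}] How large can the $H'_\ell$ be? Does some weaker reduction of holonomy survive, at least for irreducible instantons?
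    \item[\textbf{(Repair)}] Can the transformed connection always be corrected to an instanton?
    \item[\textbf{(Domain)}] On which families of instantons does the transform preserve the $\Spin(7)$ condition?
\end{enumerate}

To state the answers we use the isomorphisms $\Lambda^2_{21} \cong \Lambda^2\real^7$ and $\Lambda^2_7 \cong \Lambda^6\real^7$ recalled in Section~\ref{sec:algebra}.
The exterior product of $\real^7$ is written $\cw$, to distinguish it from the wedge product of forms on $T^8$.
The bivector $\omega$ is decomposable, so $\Lambda^2_5 := \omega \cw \Lambda^4\real^7$ is a 5-dimensional subspace of $\Lambda^2_7$.
For a section $\Theta$ of $\so(8) \otimes \End E$, let $\vspan \Theta$ be the smallest subspace $V \subset \so(8)$ such that $\Theta$ is a section of $V \otimes \End E$.

\begin{theorem}
    \label{thm:main}
    Let $E \to T^8$ be a bundle with connection, and put $f = iF_E$.
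    \begin{enumerate}[label=\textup{(\arabic*)}]
        \item $H'_0 = \langle \omega \rangle$ and $H'_1 = \langle \omega \rangle + \omega (\vspan f)\, \omega$. In particular, $H'_1 \subset \Lambda^2_{21}$ if and only if $E$ is a $\Spin(7)$ instanton.
        \item If $E$ is a $\Spin(7)$ instanton, then $\pi_7 H'_2 = \vspan(\omega \cw f \cw f)$. In particular, $H'_2 \subset \Lambda^2_{21} \oplus \Lambda^2_5$.
        \item On a principally polarised square torus there is an irreducible $\Spin(7)$ instanton with
        \[
            H'_1 = \Lambda^2_{21}, \qquad H'_2 = \Lambda^2_{21} \oplus \Lambda^2_5, \qquad H' = H'_3 = \so(8).
        \]
        For $k \gg 0$, no connection on its transformed bundle $\wh{E(k)}$ is a $\Spin(7)$ instanton for any constant Cayley form inducing the metric of $\wh{T^8}$.
    \end{enumerate}
\end{theorem}

Thus the transformed curvature satisfies no universal constant linear condition, and \textbf{(Repair)} has a negative answer.

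For \textbf{(Domain)}, call a bundle an \emph{$\Sp(2)$ instanton} if its curvature takes values in $\Lambda^2 W \cong \mathfrak{sp}(2)$ for some 5-plane $W \subset \real^7$.
This says that the curvature has type $(1,1)$ for all the complex structures of a hyperk\"ahler structure determined by $W$.
For fixed $W$, these bundles are closed under translations of $T^8$ and under tensor products.
The next theorem shows that a $\Spin(7)$ transform on any family with these two closure properties comes from the hyperk\"ahler one.

\begin{theorem}
    \label{thm:rigid}
    Let $\calS$ be any set of $\Spin(7)$ instantons on $T^8$, and let $\calC$ consist of all tensor products of translates of members of $\calS$.
    The following are equivalent.
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item $H'_3 \subset \Lambda^2_{21}$ for every tensor product of at most three translates of members of $\calS$.
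        \item $w \cw w \cw w = 0$ for every $w$ in $\langle \omega \rangle + \sum_{E \in \calS} \vspan (iF_E)$.
        \item For all $E \in \calC$ and all $k$, the bundle $E(k)$ is a direct sum of $\Sp(2)$ instantons.
        \item For all $E \in \calC$ and $k \gg 0$, the transform $\wh{E(k)}$ is a $\Spin(7)$ instanton.
        \item $H' \subset \Lambda^2_{21}$ for all $E \in \calC$.
    \end{enumerate}
\end{theorem}

In (c), the 5-plane may depend on the summand and on $k$.
Neither occurrence of the number three in (a) can be lowered (Example~\ref{ex:three}).
Nothing is gained by putting another Cayley form $\Psi$ with the same metric on $\wh{T^8}$: by Theorem~\ref{thm:main}(1), $H'_1 \subset \Lambda^2_{21}(\Psi)$ forces $L$ and $E$ to be instantons for $\Psi$, and Theorem~\ref{thm:rigid} then applies to $\Psi$.
In terms of moduli spaces, we obtain the following.

\begin{corollary}
    \label{cor:moduli}
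    Let $E$ be an irreducible $\Spin(7)$ instanton.
    All $\Spin(7)$ instantons on the bundles underlying $E$, $E^{\otimes 2}$ and $E^{\otimes 3}$ have $H'_3 \subset \Lambda^2_{21}$ if and only if $E(k)$ is an $\Sp(2)$ instanton for every $k$.
    In that case, every $\Spin(7)$ instanton on every $E^{\otimes m}$ transforms to a $\Spin(7)$ instanton for $k \gg 0$.
\end{corollary}

The proof of Theorem~\ref{thm:rigid} uses both closure properties.
We do not settle whether $H' \subset \Lambda^2_{21}$ for one irreducible instanton, with no assumption on its tensor powers, already makes every $E(k)$ an $\Sp(2)$ instanton.

Sections~\ref{sec:algebra} and~\ref{sec:vanishing} contain the linear algebra and the vanishing theorem behind Theorem~\ref{thm:rigid}.
Section~\ref{sec:toeplitz} expands $\wh F$ in Toeplitz operators.
Expansions of this kind are known from the work of Ma--Marinescu~\cite{MM} and Ma--Zhang~\cite{MZ}; we give a direct proof because we need the form of the coefficients.
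Section~\ref{sec:green} gives an exact formula for $\pi_7 \wh F$, and Section~\ref{sec:curvature} proves the main results.

\section{Algebraic preliminaries}
\label{sec:algebra}

Let $\gamma^1, \ldots, \gamma^7$ be anticommuting skew-symmetric matrices of square $-I$ that span $\Lambda^2_7$.
The products $\gamma^{mn} = \gamma^m\gamma^n$ with $m < n$ span $\Lambda^2_{21}$.
For $y \in \real^7$ put $\gamma^y = \sum y_m \gamma^m$.
Matrices carry the inner product $\langle A, B \rangle = A_{ab}B_{ab}$, with repeated indices summed.

Write $e_{m_1 \cdots m_j} = e_{m_1} \cw \cdots \cw e_{m_j}$ for products of distinct basis vectors of $\real^7$.
The map $e_{m_1 \cdots m_j} \mapsto \gamma^{m_1} \cdots \gamma^{m_j}$ identifies $\Lambda^{\mathrm{even}}\real^7$ with the space of real $8 \times 8$ matrices, and different degrees are orthogonal.
Degree 2 is $\Lambda^2_{21}$.
Degree 6 is $\Lambda^2_7$, because $\gamma^1 \cdots \gamma^7 = \pm I$.
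Extend $\pi_7$ to all matrices as the projection to degree 6.
Then $\pi_7(uv) = 0$ and $\pi_7(uvw) = u \cw v \cw w$ for $u, v, w \in \Lambda^2_{21}$.

Each element of $\Lambda^2_{21}$ is $\Spin(7)$-conjugate to some $\lambda_1\gamma^{12} + \lambda_2\gamma^{34} + \lambda_3\gamma^{56}$, and this squares to $-I$ only if two of the $\lambda_j$ vanish.
We may therefore assume that $\omega = \gamma^{12}$.
Then $\Lambda^2_5 = \langle \gamma^3, \ldots, \gamma^7 \rangle$, and we write $\real^5 = \langle e_3, \ldots, e_7 \rangle$.
The map $X \mapsto \omega X \omega$ preserves degrees and equals $-1$ on $\Lambda^2_5$, so
\begin{equation}
    \label{eq:pi7}
    \pi_7(\omega v w \omega) = 0, \qquad \pi_7(\omega v \omega w \omega) = -\omega \cw v \cw w \qquad (v, w \in \Lambda^2_{21}).
\end{equation}

Let $c_a$ denote Clifford multiplication by $\di x^a$ on $S = S^+ \oplus S^-$, so that $c_a^2 = -1$ and $c_a^* = -c_a$.
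Put $c(M) = \frac12 M_{ab}c_ac_b$.
Under $\Spin(7)$ there is an orthogonal splitting $S^+ = S^+_1 \oplus S^+_7$.
The space $c(\Lambda^2_{21})$ kills $S^+_1$ and preserves $S^+_7$, while $c(\Lambda^2_7) S^+_7 \subset S^+_1$ (see~\cite[\S 2]{W}).
If $\eta \in \Lambda^2_7$ and $v \in \Lambda^2_{21}$, then $\eta v$ is traceless and has skew part $\frac12[\eta, v] \in \Lambda^2_7$.
Hence
\begin{equation}
    \label{eq:cliff}
    c(\eta v) S^+_7 \subset S^+_1.
\end{equation}

For $v \in \so(8)$ define $\theta_j(v) = -\omega(v\omega)^j$, so that for large $k$
\begin{equation}
    \label{eq:theta}
    (k\omega + v)\inv = \sum_{j \ge 0} k^{-j-1}\theta_j(v).
\end{equation}

\begin{lemma}
    \label{lem:theta}
    There is a linear function $\rho$ such that, for all $v \in \Lambda^2_{21}$,
    \[
        \pi_7\theta_2(v) = \omega \cw v \cw v, \qquad \pi_7\theta_3(v) = \tfrac13\, v \cw v \cw v - \rho(v)\, \omega \cw v \cw v.
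    \]
\end{lemma}
\begin{proof}
    Normalise the Pfaffian by $\Pf \omega = 1$.
    We claim that every invertible $B \in \Lambda^2_{21}$ satisfies
    \[
        \pi_7(B\inv) = \frac{B \cw B \cw B}{3 \Pf B}.
    \]
    By equivariance we may take $B = \lambda_1\gamma^{12} + \lambda_2\gamma^{34} + \lambda_3\gamma^{56}$.
    The commuting matrices $\gamma^{12}, \gamma^{34}, \gamma^{56}$ have joint eigenvalues $i\epsilon$ with $\epsilon \in \{\pm1\}^3$, each occurring once, and $\Pf B = \prod_{\epsilon_1\epsilon_2\epsilon_3 = 1} \epsilon \cdot \lambda$.
    The matrix $B\inv$ lies in the algebra they generate, and its coefficient of $\gamma^{123456}$ is
    \[
        \frac18 \sum_\epsilon \frac{\epsilon_1\epsilon_2\epsilon_3}{\epsilon \cdot \lambda} = \frac{2\lambda_1\lambda_2\lambda_3}{\Pf B}.
    \]
    This proves the claim.
    For $B = k\omega + v$ the numerator in the claim is $3k\, \omega \cw v \cw v + v \cw v \cw v$, and $\Pf B = k^4 + \rho(v)k^3 + O(k^2)$ with $\rho$ linear.
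    Now compare with Equation~\eqref{eq:theta}.
\end{proof}

\begin{definition}
    A subspace $V^0 \subset \Lambda^2\real^7$ is \emph{thick} if, for every $u \in \real^7$, the space of contractions $\iota_u V^0 \subset \real^7$ is zero or has dimension at least 3.
\end{definition}

\begin{lemma}
    \label{lem:thick}
    Let $V \subset \Lambda^2\real^7$ be a subspace containing $\omega$, with $w \cw w \cw w = 0$ for all $w \in V$.
    Let $V^0 \subset V$ be thick.
    Then for each $g \in V$ there is a 5-plane $W$ with $V^0 + \langle g \rangle \subset \Lambda^2 W$.
\end{lemma}
\begin{proof}
    The bivector $g$ has rank at most 4, so we may assume $V^0 \ne 0$.
    Let $U$ be the orthogonal complement of $\{u : \iota_uV^0 = 0\}$.
    Then $V^0 \subset \Lambda^2U$, and $\dim U \ge 4$ because $\iota_uV^0 \subset U \cap u^\perp$.
    We use three facts.
    \begin{enumerate}[label=(\roman*)]
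        \item All triple products of elements of $V$ vanish, by polarisation.
        \item A linear space of decomposable elements of $\Lambda^2X$ lies in $e \cw X$ for a vector $e$, or in $\Lambda^2X_3$ for a 3-plane $X_3$. Indeed, planes that pairwise meet in lines have a common line or lie in a common 3-plane.
        \item $V^0$ is not contained in $P \cw \real^7$ for any $P$ with $\dim P \le 2$. Otherwise $\iota_uV^0 \subset P$ for all $u \perp P$, and thickness gives $U \subset P$.
    \end{enumerate}

    We first show that $\dim U \le 5$.
    Since $\omega \cw w \cw w = 0$ on $V$, the projection $V_5$ of $V$ to $\Lambda^2\real^5$ consists of decomposable elements, and (ii) applies.
    If $V_5 \subset \Lambda^2X_3$, then $\iota_yV \subset \langle e_1, e_2 \rangle$ for all $y$ in the plane $\real^5 \cap X_3^\perp$.
    This plane is then orthogonal to $U$ by thickness.

    If instead $V_5 \subset e \cw \real^5$ with $e \neq 0$, let $Y$ be the 4-plane $\real^5 \cap e^\perp$.
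    Elements $w \in V$ have no component in $\Lambda^2Y$, so $\beta_w(y) = \iota_yw$ defines a map $\beta_w \colon Y \to Y^\perp$.
    As $\dim Y^\perp = 3$, the equation $w \cw w \cw w = 0$ says that $\beta_w$ has rank at most 2.
    Choose $w$ for which this rank is maximal, and let $y \in \ker\beta_w$.
    Then $\beta_{w'}(y) \in \operatorname{im}\beta_w$ for all $w' \in V$, since otherwise $\beta_{w + \varepsilon w'}$ would have larger rank for small $\varepsilon \neq 0$.
    Thus $\dim \iota_yV \le 2$.
    So $\ker\beta_w$, which has dimension at least 2, is orthogonal to $U$.

    Now write $g = g' + \sum_m y_m \cw p_m + g''$, where $g' \in \Lambda^2U$, $g'' \in \Lambda^2U^\perp$, the $y_m$ are a basis of $U^\perp$, and $p_m \in U$.
    By (ii) and (iii), some $v \in V^0$ has $v \cw v \ne 0$.
    The equations $g \cw v \cw v = 0$ and $g \cw g \cw v = 0$ therefore give $g'' = 0$ and
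    \[
        p_m \cw v \cw v = 0, \qquad p_m \cw p_n \cw v = 0 \qquad \text{for all } v \in V^0.
    \]

    Suppose that $\dim U = 4$.
    If $p_m \cw p_n \ne 0$, then $V^0 \subset \langle p_m, p_n \rangle \cw U$, contrary to (iii).
    So the $p_m$ are proportional, $g = g' + y \cw p$ for some $y \in U^\perp$ and $p \in U$, and any 5-plane containing $U$ and $y$ will do.

    Suppose that $\dim U = 5$ and that some $p = p_m$ is non-zero.
    The projection of $V^0$ to $\Lambda^2(U \cap p^\perp)$ then consists of decomposable elements.
    By (ii) and (iii), $V^0 \subset p \cw U + \Lambda^2X_3$ for a 3-plane $X_3 \subset U$.
    A non-zero $u \in U$ orthogonal to $p$ and $X_3$ has $0 \neq \iota_uV^0 \subset \langle p \rangle$, contradicting thickness.
    Hence $g \in \Lambda^2U$, and we take $W = U$.
\end{proof}

\section{Vanishing theorems}
\label{sec:vanishing}

Let $\nabla$ be the connection on $E(k)$ twisted by the flat connection $\di + it_a\di x^a$.
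With $f = iF_E$ and $B = k\omega + f$, we have $[\nabla_a, \nabla_b] = -iB_{ab}$.
The Dirac operator $D = c_a\nabla_a$ satisfies
\begin{equation}
    \label{eq:lich}
    D^2 = \nabla^*\nabla - ic(B).
\end{equation}
Put $h = k^{-1/2}$.
Unless stated otherwise, estimates are in the $L^2$ operator norm, with constants independent of $k$ and $t$.

In orthonormal coordinates with $\omega = \sum_{\mu=1}^4 \di x^{2\mu-1} \wedge \di x^{2\mu}$, define
\begin{equation}
    \label{eq:ladder}
    Z_\mu = \tfrac{h}{\sqrt2}(\nabla_{2\mu-1} + i\nabla_{2\mu}), \qquad Z_{4+\mu} = \tfrac12(c_{2\mu-1} + ic_{2\mu}) \qquad (1 \le \mu \le 4).
\end{equation}
We call the first four operators and their adjoints \emph{bosonic}, and the last four and their adjoints \emph{fermionic}.
Equation~\eqref{eq:lich} becomes
\begin{equation}
    \label{eq:K}
    K := \frac{D^2}{2k} = \sum_{\mu=1}^8 Z_\mu^*Z_\mu + h^2R,
\end{equation}
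where $R$ is linear in $f$ with constant coefficients in $\End S$.
The operator $\sum_{\mu > 4} Z_\mu^*Z_\mu$ has eigenvalues $1$ and $3$ on $S^-$, so $K \ge 1 - O(h^2)$ there.
This is the flat case of Braverman's vanishing theorem~\cite{Br}.

From now on, $k$ is so large that $K \ge \frac12$ on $S^-$.
Let $\Pi$ be the projection onto $\ker D \subset \Gamma(S^+ \otimes E(k))$, and let $G$ be the inverse of $D^2$ on $S^- \otimes E(k)$.
The standard formula for the transformed curvature (see~\cite[\S 6]{W}) is
\begin{equation}
    \label{eq:curv}
    \wh F_{ab} = M_{ab} - M_{ba}, \qquad M_{ab} = \Pi c_a^* G c_b \Pi.
\end{equation}

\begin{lemma}
    \label{lem:seven}
    If $E$ is a $\Spin(7)$ instanton and $k \gg 0$, then $\ker D \subset \Gamma(S^+_7 \otimes E(k))$.
\end{lemma}
\begin{proof}
    By Equation~\eqref{eq:lich}, the $S^+_1$ component of a harmonic spinor is parallel.
    It is therefore killed by $\omega_{ab}B_{ab} = 8k + O(1)$, which is invertible.
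\end{proof}

The next vanishing theorem concerns the curvature itself.
It is the analytic input for Theorem~\ref{thm:rigid}.

\begin{proposition}
    \label{prop:thick}
    Let $E$ be an irreducible $\Spin(7)$ instanton on $T^8$, and write $f = g \otimes I_E + f^0$ with $f^0$ trace-free.
    Then $g$ is constant and $\vspan f^0$ is thick.
\end{proposition}
\begin{proof}
    The curvature of an instanton is closed and coclosed.
    So $g$ is harmonic, hence constant, and $f^0$ is closed and coclosed.

    Let $u \in \real^7$ be a unit vector.
    Contracting the Bianchi identity with $\gamma^u$ and using $\langle \gamma^u, f^0 \rangle = 0$ gives $\nabla_b(\gamma^uf^0)_{ba} = 0$.
    Coclosedness gives $\nabla_b(f^0\gamma^u)_{ba} = 0$.
    Hence $\nabla_b[\gamma^u, f^0]_{ba} = 0$.

    Suppose that $\iota_u \vspan f^0$ has dimension at most 2.
    Then $\iota_uf^0 = y \otimes \alpha + z \otimes \beta$, where $u, y, z$ are orthonormal constant vectors and $\alpha, \beta$ are trace-free Hermitian endomorphisms.
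    We must show that $\alpha = \beta = 0$.
    We have $[\gamma^u, f^0] = -2(\gamma^y \otimes \alpha + \gamma^z \otimes \beta)$, so $\gamma^y\nabla\alpha + \gamma^z\nabla\beta = 0$.
    Equivalently,
    \begin{equation}
        \label{eq:CR}
        \nabla_a\beta = J_{ab}\nabla_b\alpha, \qquad J = \gamma^z\gamma^y.
    \end{equation}

    For a skew matrix $\eta$ and $s \in \Gamma(\End E)$, we have $\eta_{ab}\nabla_a\nabla_bs = -\frac i2[\langle \eta, f^0 \rangle, s]$.
    Take $\eta = \gamma^u\gamma^y$, so that $\eta J = \gamma^u\gamma^z$ is also skew.
    Then $\langle \eta, f^0 \rangle = 8\alpha$ and $\langle \eta J, f^0 \rangle = 8\beta$.
    Equation~\eqref{eq:CR} gives $\eta_{ab}\nabla_a\nabla_b\beta = (\eta J)_{ab}\nabla_a\nabla_b\alpha$, which now reads $[\alpha, \beta] = [\beta, \alpha]$.
    So $[\alpha, \beta] = 0$, and
    \[
        \int_{T^8} |\nabla\beta|^2 = -\int_{T^8} \Tr(\beta J_{ab}\nabla_a\nabla_b\alpha) = \frac i2 \int_{T^8} \Tr\bigl(\langle J, f^0 \rangle [\alpha, \beta]\bigr) = 0.
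    \]
    Thus $\beta$ is parallel, and so is $\alpha$ by Equation~\eqref{eq:CR}.
    Both are trace-free, so they vanish by irreducibility.
\end{proof}

\section{Toeplitz approximations to the curvature}
\label{sec:toeplitz}

In this section the connection on $E$ is arbitrary.

\begin{definition}
    A \emph{curvature monomial} of weight $w$ is a product
    \[
        s = (\nabla^{I_1}f_{a_1b_1}) \cdots (\nabla^{I_q}f_{a_qb_q}) \in \Gamma(\End E), \qquad w = \sum_n (2 + |I_n|).
    \]
    A \emph{word} is a product of letters $Z_\mu$, $Z_\mu^*$ and $h^ws$, where $s$ is a curvature monomial of weight $w$.
    Its \emph{weight} is the sum of the weights of its monomials.
    Its \emph{charge} is the number of letters $Z^*_\mu$ minus the number of letters $Z_\mu$.
    Let $\calA_w$ be the space of finite combinations of words of weight at least $w$, with constant coefficients independent of $E$, $k$ and $t$.
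\end{definition}

The fermionic letters satisfy the canonical anticommutation relations and commute with all other letters.
The bosonic letters satisfy the canonical commutation relations modulo $\calA_2$, and their commutators with $h^ws$ lie in $\calA_{w+1}$.
So, modulo $\calA_{w+1}$, every word of weight $w$ is a combination of \emph{normally ordered} words $(Z^*)^I h^ws\, Z^{I'}$.
By Equation~\eqref{eq:K}, a word $X$ of weight $w$ and charge $n$ satisfies
\begin{equation}
    \label{eq:charge}
    \ad_K X - nX \in \calA_{w+1}, \qquad \text{where } \ad_KX = [K, X].
\end{equation}

\begin{lemma}
    \label{lem:bound}
    If $X \in \calA_w$, then $X\Pi$ and $\Pi X$ are $O(h^w)$.
\end{lemma}
\begin{proof}
    Since $\calA_w$ is closed under adjoints, it suffices to prove $\|(h\nabla)^I\psi\| \le C_I\|\psi\|$ for $\psi \in \ker D$.
    Assume this for $|I| \le m$, and let $\chi = (h\nabla)^I\psi$ with $|I| = m$.
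    The commutator $[K, h\nabla_a]$ has order one in $h\nabla$, and its coefficients are bounded together with all their derivatives.
    So $K\chi = [K, (h\nabla)^I]\psi$ has norm $O(\|\psi\|)$.
    Equation~\eqref{eq:lich} gives $\|h\nabla\chi\|^2 \le 2\langle K\chi, \chi \rangle + C\|\chi\|^2$, which completes the induction.
\end{proof}

\begin{lemma}
    \label{lem:calculus}
    Let $\phi \colon \real \to \real$ be smooth and bounded, let $X$ be a word of weight $w$ and charge $n$, and let $N > w$.
    There is a polynomial $q$, independent of $E$, $k$ and $t$, such that $Y = q(\ad_K)X$ satisfies
    \[
        \phi(K)X\Pi = Y\Pi + O(h^N), \qquad Y - \phi(n)X \in \calA_{w+1}.
    \]
\end{lemma}
\begin{proof}
    Applying Equation~\eqref{eq:charge} one weight at a time, we find a monic polynomial $p$ with integer roots, among them $n$, such that $p(\ad_K)X \in \calA_N$.
    Let $q$ be the polynomial of degree less than $\deg p$ that interpolates $\phi$ at the roots of $p$, with multiplicity.
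    Then $r = (\phi - q)/p$ is bounded on $\real$.
    As $K\Pi = 0$, we have $K^jX\Pi = (\ad_K^jX)\Pi$ for all $j$.
    Lemma~\ref{lem:bound} now gives
    \[
        \phi(K)X\Pi - Y\Pi = r(K)\bigl(p(\ad_K)X\bigr)\Pi = O(h^N).
    \]
    The second assertion follows from Equation~\eqref{eq:charge} and $q(n) = \phi(n)$.
\end{proof}

Choose $\phi$ equal to $1$ on $[0, \infty)$ with $\phi(-1) = 0$.
Then $\phi(K) = I$, so for every $N$ we obtain
\begin{equation}
    \label{eq:annihilate}
    Z_\mu\Pi = Y_\mu\Pi + O(h^N) \qquad \text{with } Y_\mu \in \calA_1.
\end{equation}

\begin{proposition}
    \label{prop:expansion}
    There are sections $\Theta_j$ of $\so(8) \otimes \End E$ such that, for every $m$,
    \[
        i\wh F = \sum_{j=0}^m k^{-j-1}\, \Pi\Theta_j\Pi + O(k^{-m-2}).
    \]
    Each entry of $\Theta_j$ is a combination of curvature monomials of weight $2j$, with constant coefficients independent of $E$.
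\end{proposition}
\begin{proof}
    Fix $N$, and choose $\phi$ with $\phi(x) = 1/x$ for $x \ge \frac12$.
    Then $G = \phi(K)/2k$ on $S^-$.
    Lemma~\ref{lem:calculus} gives $kM_{ab} = \Pi X\Pi + O(h^N)$ for some $X \in \calA_0$.

    Now let $X \in \calA_w$, and put its words of weight $w$ in normal order.
    If such a word ends in $Z_\mu$, then Equation~\eqref{eq:annihilate} and Lemma~\ref{lem:bound} let us replace it inside $\Pi(\cdot)\Pi$ by an element of $\calA_{w+1}$, with error $O(h^N)$.
    By taking adjoints, the same holds if it begins with $Z_\mu^*$.
    The remaining words have the form $h^ws$.
    Induction on $w$ gives
    \[
        kM_{ab} = \sum_{w < N} h^w\, \Pi s_w\Pi + O(h^N),
    \]
    where $s_w$ is a universal combination of monomials of weight $w$.

    The commutation relations and $\ad_K$ preserve, modulo 2, the weight plus the number of bosonic letters.
    So every step above preserves this parity, and only even $w$ occur.
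    Finally, the sections $s_w$ do not depend on $N$, by the next lemma.
\end{proof}

\begin{lemma}
    \label{lem:trace}
    For fixed $t$ and $s \in \Gamma(\End E)$,
    \[
        \Tr(\Pi s\Pi) = \Bigl(\frac{k}{2\pi}\Bigr)^4 \int_{T^8} \Tr s + O(k^3), \qquad \|\Pi s\Pi\|_{HS}^2 = \Bigl(\frac{k}{2\pi}\Bigr)^4 \int_{T^8} |s|^2 + O(k^3).
    \]
\end{lemma}
\begin{proof}
    By Dai--Liu--Ma~\cite[Theorem~1.1]{DLM}, the Schwartz kernel of $\Pi$ satisfies
    \[
        \Pi(x,x) = (k/2\pi)^4 P \otimes I_E + O(k^3)
    \]
    uniformly in $x$, where $P$ projects onto the line in $S$ killed by $Z_5, \ldots, Z_8$.
    This gives the first formula, and shows that $\Pi$ has rank $O(k^4)$.
    Next, $(I - \Pi)s\Pi = DG[D, s]\Pi = O(h)$.
    Hence $\|\Pi s\Pi\|_{HS}^2 = \Tr(\Pi s^*s\Pi) + O(k^3)$.
\end{proof}

\section{Identities for the Green's operator}
\label{sec:green}

The relations $Dc_b + c_bD = -2\nabla_b$ and $[D, \nabla_b] = -ic_aB_{ab}$ give $D^2c_b\Pi = 2ic_aB_{ab}\Pi$.
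Therefore
\begin{equation}
    \label{eq:green}
    Gc_aB_{ab}\Pi = -\tfrac i2 c_b\Pi.
\end{equation}
A first consequence is the familiar rule that the Nahm transform inverts a constant curvature.

\begin{lemma}
    \label{lem:constant}
    If $E$ is a line bundle and $f$ is constant, then $i\wh F = (k\omega + f)\inv$ for $k \gg 0$.
\end{lemma}
\begin{proof}
    Choose orthonormal coordinates in which $B = \sum \lambda_\mu \di x^{2\mu-1} \wedge \di x^{2\mu}$ with $\lambda_\mu > 0$, and put $J = \sum \di x^{2\mu-1} \wedge \di x^{2\mu}$.
    With the operators~\eqref{eq:ladder} formed in these coordinates,
    \[
        D^2 = 2\sum_{\mu=1}^4 \bigl(kZ_\mu^*Z_\mu + \lambda_\mu Z_{4+\mu}^*Z_{4+\mu}\bigr).
    \]
    So $Z_{4+\mu}\Pi = 0$, and $\Pi c_a^*c_b\Pi = (I + iJ)_{ab}\Pi$.
    Equation~\eqref{eq:green} gives $M = -\frac i2(I + iJ)B\inv$.
    Since $JB\inv$ is symmetric, $\wh F = -iB\inv$.
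\end{proof}

For a general instanton, Equation~\eqref{eq:green} gives an exact formula for the failure of the $\Spin(7)$ condition.

\begin{proposition}
    \label{prop:exact}
    Let $E$ be a $\Spin(7)$ instanton, and put $u_b = c_p(f\omega)_{pb}$.
    For $\eta \in \Lambda^2_7$ and $k \gg 0$,
    \[
        \eta_{ab}\wh F_{ab} = 2k^{-2}\, \eta_{ab}\, \Pi u_a^*Gu_b\Pi.
    \]
    Consequently $i\pi_7\wh F = k^{-3}\, \Pi(\omega \cw f \cw f)\Pi + O(k^{-7/2})$.
\end{proposition}
\begin{proof}
    Put $\tilde c_b = c_p\omega_{pb}$.
    Multiply Equation~\eqref{eq:green} on the right by the matrix $\omega$ and use $B\omega = -k + f\omega$.
    This gives
    \[
        Gc_b\Pi = \frac{i}{2k}\tilde c_b\Pi + \frac1k Gu_b\Pi.
    \]
    Substituting this identity, and then its adjoint, into Equation~\eqref{eq:curv} yields
    \[
        M_{ab} = \frac{i}{2k}\Pi c_a^*\tilde c_b\Pi - \frac{i}{2k^2}\Pi \tilde c_a^*u_b\Pi + \frac{1}{k^2}\Pi u_a^*Gu_b\Pi.
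    \]
    We have $\eta_{ab}c_a^*\tilde c_b = 2c(\eta\omega)$ and $\eta_{ab}\tilde c_a^*u_b = -2c(\omega\eta\omega f)$, where $\omega\eta\omega \in \Lambda^2_7$.
    By Equation~\eqref{eq:cliff} and Lemma~\ref{lem:seven}, the first two terms vanish on contraction with $\eta$.
    This proves the exact formula.

    Each $h^2u_b$ is a combination of words of weight 2 that contain one fermionic letter.
    Use Lemma~\ref{lem:calculus} for those of charge $1$, and Equation~\eqref{eq:annihilate} for those of charge $-1$.
    We obtain $2kGu_b\Pi = u_b\Pi + O(h)$.
    Normal ordering and Equation~\eqref{eq:annihilate} also give
    \[
        \Pi c_p^*c_qs\Pi = (I + i\omega)_{pq}\Pi s\Pi + O(h) \qquad (s \in \Gamma(\End E)).
    \]
    Hence
    \[
        \eta_{ab}\wh F_{ab} = k^{-3}\, \Pi\bigl\langle \eta, \omega f(I + i\omega)f\omega \bigr\rangle\Pi + O(k^{-7/2}),
    \]
    and Equation~\eqref{eq:pi7} finishes the proof.
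\end{proof}

We also need the known hyperk\"ahler case~\cite{BBH,BJ}.
We include the usual argument in our notation.

\begin{lemma}
    \label{lem:hyper}
    If $E(k)$ is an $\Sp(2)$ instanton, then so is $\wh{E(k)}$.
\end{lemma}
\begin{proof}
    Let $B$ take values in $\Lambda^2W$, and let $y \perp W$ be a unit vector.
    Then $B$ commutes with the complex structure $\gamma^y$, so every flat twist of $E(k)$ is holomorphic for it.
    Identify $S$ with $\Lambda^{0,*}$, so that $D = \sqrt2(\bar\partial + \bar\partial^*)$ and $c(\xi) = \sqrt2\, \xi \wedge$ for a constant $(0,1)$-form $\xi$.

    If $\psi \in \ker D$, then $\xi \wedge \psi$ is $\bar\partial$-closed.
    It is exact, because $S^- \otimes E(k)$ has no harmonic sections.
    So $\xi' \wedge G(\xi \wedge \psi)$ is exact for every constant $(0,1)$-form $\xi'$, and it is killed by $\Pi$.
    By Equation~\eqref{eq:curv} and unitarity, $\wh F$ has type $(1,1)$; that is, it commutes with $\gamma^y$.
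    The skew matrices that commute with $\gamma^y$ for all $y \perp W$ form exactly $\Lambda^2W$.
\end{proof}

\section{Asymptotic curvature and holonomy}
\label{sec:curvature}

We can now read off every asymptotic holonomy from the sections $\Theta_j$.

\begin{theorem}
    \label{thm:symbols}
    For every bundle $E$ with connection, the following hold.
    \begin{enumerate}[label=\textup{(\roman*)}]
        \item $H'_\ell = \vspan\Theta_0 + \cdots + \vspan\Theta_\ell$ for all $\ell \ge 0$.
        \item Every monomial in the universal expression for $\Theta_j$ has at most $j$ curvature factors. Those with $j$ factors contain no derivatives, and their sum becomes $\theta_j(f)$ when the factors are treated as commuting variables.
        \item If $E$ is a $\Spin(7)$ instanton, then $\pi_7\Theta_0 = \pi_7\Theta_1 = 0$ and $\pi_7\Theta_2 = \omega \cw f \cw f$.
    \end{enumerate}
\end{theorem}
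\begin{proof}
    The bundle $\wh{E(k)}$ has rank $O(k^4)$.
    If $\langle \eta, \Theta_j \rangle = 0$ for all $j \le \ell$, then Proposition~\ref{prop:expansion} gives $\|\eta_{ab}\wh F_{ab}\|_{HS} = O(k^{-\ell})$ uniformly in $t$, so $\eta \in H_\ell$.
    Otherwise, let $j \le \ell$ be the first index with $\langle \eta, \Theta_j \rangle \ne 0$.
    By Lemma~\ref{lem:trace}, for each $t$ the norm is asymptotic to a positive multiple of $k^{1-j}$, so $\eta \notin H_\ell$.
    This proves (i).

    The assertions in (ii) about factors and derivatives follow by counting weights.
    By Lemma~\ref{lem:constant}, the commutative polynomial in question agrees with $\theta_j$ at the constant curvatures of line bundles on $T^8$.
    These form a full lattice in $\so(8)$, so the two polynomials are equal.

    Part (iii) follows from Proposition~\ref{prop:exact} and Lemma~\ref{lem:trace}.
\end{proof}

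By (ii), $\Theta_0 = -\omega$ and $\Theta_1 = -\omega f\omega$.
Parts (1) and (2) of Theorem~\ref{thm:main} now follow from (i) and (iii).
Part (3) is proved in Example~\ref{ex:full} and Proposition~\ref{prop:topological} below.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
    \emph{(a) implies (b).}
    Put $V' = \sum_{E \in \calS} \vspan(iF_E)$.
    An endomorphism of a Hermitian space is determined by its quadratic form.
    So we can choose translates $E_1, \ldots, E_p$ of members of $\calS$, and unit vectors $\xi_n$ in their fibres over $0$, such that the forms
    \[
        v_n = \langle iF_{E_n}(0)\xi_n, \xi_n \rangle \in \Lambda^2_{21}
    \]
    span $V'$.
    For $N \in \inte_{\ge 0}^p$, put
    \[
        E^N = \bigotimes_n E_n^{\otimes N_n}, \qquad \xi^N = \bigotimes_n \xi_n^{\otimes N_n}, \qquad P_j(N) = \langle \Theta_j(E^N)(0)\, \xi^N, \xi^N \rangle.
    \]

    We claim that $P_j$ is a polynomial in $N$ of degree at most $j$, whose part of degree $j$ is $\theta_j(\sum N_nv_n)$.
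    The curvature of $E^N$ is the sum of the curvatures of its tensor factors.
    So a monomial with $q$ curvature factors expands as a sum over the maps from $\{1, \ldots, q\}$ to the set of tensor factors.
    The contribution of a map to $P_j(N)$ depends only on the partition of $\{1, \ldots, q\}$ into its fibres, and on the index $n$ attached to each block.
    The number of maps with given data is a product of falling factorials in the $N_n$, of total degree equal to the number of blocks.
    Degree $j$ thus arises only when $q = j$ and all blocks are singletons.
    The claim follows from Theorem~\ref{thm:symbols}(ii).

    By (a) and Theorem~\ref{thm:symbols}(i), $\pi_7P_2$ and $\pi_7P_3$ vanish at all $N \in \inte_{\ge 0}^p$ with $\sum N_n \le 3$; the case $N = 0$ is trivial.
    A polynomial of degree at most 3 with these zeros vanishes identically.
    Hence $\pi_7\theta_2 = \pi_7\theta_3 = 0$ on $V'$.
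    Lemma~\ref{lem:theta} gives $\omega \cw v \cw v = v \cw v \cw v = 0$ for all $v \in V'$.
    Since $\omega \cw \omega = 0$, this is (b).

    \emph{(b) implies (c).}
    Let $V$ be the space in (b), and let $E'$ be an irreducible summand of a member of $\calC$.
    Its curvature $iF_{E'} = g \otimes I + f^0$ takes values in $V$.
    By Proposition~\ref{prop:thick}, $g$ is a constant element of $V$, and $\vspan f^0 \subset V$ is thick.
    Lemma~\ref{lem:thick}, applied to the element $k\omega + g$, shows that $E'(k)$ is an $\Sp(2)$ instanton.

    Finally, the transform respects direct sums, so (c) implies (d) by Lemma~\ref{lem:hyper}.
    The implications from (d) to (e) and from (e) to (a) are immediate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moduli}]
    Translations are isotopic to the identity, so a product of $m$ translates of $E$ is an instanton on the bundle underlying $E^{\otimes m}$.
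    The forward implication is therefore Theorem~\ref{thm:rigid} with $\calS = \{E\}$.

    Conversely, suppose that every $E(k)$ is an $\Sp(2)$ instanton, and write $f = g \otimes I + f^0$.
    The cubic $w \cw w \cw w$ vanishes on $\vspan f^0 + \langle k\omega + g \rangle$ for all $k$, and hence on $\vspan f^0 + \langle \omega, g \rangle$.
    By Proposition~\ref{prop:thick} and Lemma~\ref{lem:thick}, applied to $k\omega + mg$, the curvature of $E^{\otimes m}(k)$ takes values in some $\Lambda^2W$.

    We now use a theorem of Lewis~\cite{Le} (see also~\cite[\S 3]{W}).
    It says that if one $\Spin(7)$ instanton on a bundle over $T^8$ has curvature in $\su(4) = \Lambda^2(y^\perp)$, then all $\Spin(7)$ instantons on that bundle do.
    Taking all unit $y \perp W$, we see that every $\Spin(7)$ instanton on $E^{\otimes m}(k)$ is an $\Sp(2)$ instanton.
    Lemma~\ref{lem:hyper} completes the proof.
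\end{proof}

For the examples, take $T^8 = \real^8/\sqrt{2\pi}\,\inte^8$, and let the $\gamma^m$ be the signed permutation matrices given by multiplication by the imaginary unit octonions.
Each $\gamma^{mn}$ is then $i$ times the curvature of a line bundle, and $\omega = \gamma^{12}$ is a principal polarisation.

\begin{example}
    \label{ex:three}
    In Theorem~\ref{thm:rigid}\textup{(a)}, one can replace neither three translates by two, nor $H'_3$ by $H'_2$.
\end{example}
\begin{proof}
    Let $L_1, L_2, L_3$ have $iF = \gamma^{13}, \gamma^{24}, \gamma^{56}$.
    Any two of these bivectors, together with $\omega$, involve at most five coordinates of $\real^7$.
    So all products of at most two translates have $H' \subset \Lambda^2_{21}$, by Lemma~\ref{lem:hyper}.
    The form $v = \gamma^{13} + \gamma^{24} + \gamma^{56}$ satisfies $\omega \cw v \cw v = 0$ and $v \cw v \cw v \ne 0$.
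    Hence (b) fails both for $\calS = \{L_1, L_2, L_3\}$ and for $\calS = \{L_1 \otimes L_2 \otimes L_3\}$.
    In the second case, every member of $\calC$ has $H'_2 \subset \Lambda^2_{21}$ by Theorem~\ref{thm:main}(2).
\end{proof}

\begin{example}
    \label{ex:full}
    There is an irreducible $\Spin(7)$ instanton $E$ of rank $2^7$ on $T^8$ with $H'_1 = \Lambda^2_{21}$, $H'_2 = \Lambda^2_{21} \oplus \Lambda^2_5$ and $H'_3 = \so(8)$.
\end{example}
\begin{proof}
    \emph{A splitting of $\Lambda^2_{21}$.}
    Read indices modulo 7, and consider the lines $l_n = \{n, n+1, n+3\}$ of the Fano plane.
    For each point $m$, put
    \[
        x_{m,1} = e_{m+1} \cw e_{m+3}, \qquad x_{m,2} = e_{m+2} \cw e_{m+6}, \qquad x_{m,3} = e_{m+4} \cw e_{m+5}.
    \]
    These three bivectors correspond to the three lines through $m$.
    As $m$ varies, they form a basis of $\Lambda^2\real^7$.
    For $m \in l_n$, let $v_{n,m}$ be the sum of the two that do not correspond to $l_n$, and put $V_n = \langle v_{n,m} : m \in l_n \rangle$.
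    The pairwise sums of three independent vectors are independent, so
    \[
        \Lambda^2_{21} = V_1 \oplus \cdots \oplus V_7.
    \]

    For example, $V_7 = \langle e_{26} + e_{45},\ e_{24} + e_{56},\ e_{46} + e_{52} \rangle$ is the space of self-dual bivectors of $\langle e_2, e_4, e_5, e_6 \rangle$.
    As matrices, its generators are the products of $I - \gamma^{2456}$ with $\gamma^{26}$, $\gamma^{24}$ and $\gamma^{46}$.
    The matrix $\gamma^{2456}$ is an integral, symmetric, traceless involution.
    The generators vanish on its $+1$ eigenspace.
    On its $-1$ eigenspace they are twice a triple of anticommuting complex structures.
    Hence $V_7$ is the pullback of the space of constant ASD forms on a suitably oriented flat quotient 4-torus of $T^8$.
    By cyclic symmetry, the same is true of every $V_n$.

    \emph{The instanton.}
    By Taubes~\cite{Ta}, every closed oriented Riemannian 4-manifold carries an irreducible ASD $\SU(2)$ connection.
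    On a flat torus, let $F_1, F_2, F_3$ be the components of its curvature in an orthonormal basis of constant ASD forms.
    The Weitzenb\"ock formula~\cite{BL} expresses $\int |\nabla F|^2$ as a constant multiple of $\int \langle F_1, [F_2, F_3] \rangle$.
    If the three components were linearly dependent everywhere, they would be parallel, and so zero by irreducibility.
    This is impossible, because flat $\SU(2)$ connections on a torus are reducible.
    After a translation, we may therefore assume that the components are independent at the origin.

    Pulling back such connections gives $\SU(2)$ instantons $E_1, \ldots, E_7$ on $T^8$.
    Each $f_n = iF_{E_n}$ takes values in $V_n$, and $f_n(0)$ is a tensor of rank 3 in $V_n \otimes i\su(2)$.
    Put $E = E_1 \otimes \cdots \otimes E_7$.
    This is a $\Spin(7)$ instanton with $\vspan f = \Lambda^2_{21}$, so $H'_1 = \Lambda^2_{21}$.
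    Since the sum of the $V_n$ is direct, the values of $F_E(0)$ span $\su(2)^{\oplus 7}$.
    They lie in the holonomy algebra, so $E$ is irreducible.

    \emph{The higher holonomies.}
    Split each factor of $\End E = \bigotimes \End E_n$ into scalars and trace-free endomorphisms.
    For distinct $n_1, \ldots, n_j$, consider the component of $\Theta_j$ that is trace-free in exactly these factors.
    A monomial contributes to it only through terms with a curvature factor from each of $E_{n_1}, \ldots, E_{n_j}$, and these factors commute.
    By Theorem~\ref{thm:symbols}(ii), the component is $j!\, \theta_j(f_{n_1}, \ldots, f_{n_j})$, where $\theta_j$ has been polarised.
    Evaluating at the origin gives
    \begin{equation}
        \label{eq:polar}
        \theta_j(V_{n_1}, \ldots, V_{n_j}) \subset H'_j.
    \end{equation}

    Suppose that $0 \neq \eta \in \Lambda^2_5$ is orthogonal to $H'_2$.
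    The quadratic form $Q(v) = \langle \eta, \omega \cw v \cw v \rangle$ is a non-zero multiple of the Pfaffian of the projection of $v$ to a 4-plane in $\real^5$.
    It therefore has rank 6.
    By Equation~\eqref{eq:polar} and Lemma~\ref{lem:theta}, the spaces $V_n$ are mutually $Q$-orthogonal.
    For $v \in V_n$, the square $v \cw v$ is a multiple of the product of the $e_m$ with $m \notin l_n$.
    So $Q$ vanishes on $V_n$ unless $l_n \supset \{1, 2\}$, that is, unless $n = 1$.
    Then $Q$ has rank at most 3, a contradiction.
    With Theorem~\ref{thm:main}(2), this gives $H'_2 = \Lambda^2_{21} \oplus \Lambda^2_5$.

    Finally, apply Equation~\eqref{eq:polar} with $j = 3$ to the three lines through a point $m$.
    By Lemma~\ref{lem:theta}, and since $H'_3 \supset \Lambda^2_{21} \oplus \Lambda^2_5$, the space $H'_3$ contains
    \[
        (x_{m,1} + x_{m,2}) \cw (x_{m,2} + x_{m,3}) \cw (x_{m,3} + x_{m,1}) = 2\, x_{m,1} \cw x_{m,2} \cw x_{m,3} = \pm 2\gamma^m.
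    \]
    As $m$ is arbitrary, $H'_3 = \so(8)$.
\end{proof}

\begin{proposition}
    \label{prop:topological}
    Let $E$ be the instanton of Example~\ref{ex:full}.
    For $k \gg 0$, the bundle $\wh{E(k)}$ carries no $\Spin(7)$ instanton for any constant Cayley form $\Psi$ inducing the metric of $\wh{T^8}$.
\end{proposition}
\begin{proof}
    The cross terms in $\Tr(\omega \cw f \cw f)$ vanish because the $f_n$ are trace-free.
    As above, only $n = 1$ contributes a diagonal term.
    So $\Tr(\omega \cw f \cw f)$ is a non-zero constant multiple of $|f_1|^2\gamma^4$.
    By Proposition~\ref{prop:exact}, Lemma~\ref{lem:trace} and dominated convergence,
    \[
        \lim_{k \to \infty} \frac1k \int_{\wh{T^8}} \Tr(i\pi_7\wh F) = \frac{\vol \wh{T^8}}{(2\pi)^4} \int_{T^8} \Tr(\omega \cw f \cw f) \ne 0.
    \]
    Representing cohomology classes by constant forms, we conclude that
    \begin{equation}
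        \label{eq:c1}
        c_1(\wh{E(k)}) \notin \Lambda^2_{21} \qquad \text{for } k \gg 0.
    \end{equation}

    For a bundle $E'$ on either torus, put $\kappa_\Psi(E') = \int \langle \ch_2(E'), \Psi \rangle$.
    With the usual norms on forms, every connection on $E'$ satisfies the energy identity
    \[
        8\pi^2\kappa_\Psi(E') = \|F\|_{L^2}^2 - 4\|\pi_7^\Psi F\|_{L^2}^2.
    \]
    So if $E'$ carries a $\Psi$-instanton, then $\kappa_\Psi(E') \ge \kappa_{\Psi'}(E')$ for every Cayley form $\Psi'$ of the metric.
    Equality holds only if that connection is also a $\Psi'$-instanton.

    The index theorem for families~\cite{AS} gives $\ch(\wh{E(k)}) = \int_{T^8} \ch(E(k))\, e^{c_1(\mathcal P)}$, where $\mathcal P$ is the Poincar\'e bundle.
    In degree 4, this reads
    \[
        \ch_2(\wh{E(k)}) = C \star \ch_2(E(k))
    \]
    for a constant $C$ depending only on the torus.
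    Lemma~\ref{lem:constant} with $f = 0$ shows that $C > 0$, since $\omega \wedge \omega$ is self-dual.

    Suppose that $\wh{E(k)}$ carries a $\Psi$-instanton, so that $\kappa_\Psi(\wh{E(k)}) \ge \kappa_\Phi(\wh{E(k)})$.
    The right side grows like a positive multiple of $k^2$.
    If $\Psi$ induces the opposite orientation to $\Phi$, then it is anti-self-dual and so orthogonal to $\omega \wedge \omega$.
    The left side is then $O(k)$ uniformly in $\Psi$, which is impossible for large $k$.

    So $\Psi$ is self-dual, and $\kappa_\Psi(E(k)) \ge \kappa_\Phi(E(k))$.
    Since $E(k)$ is a $\Phi$-instanton, equality holds and $E(k)$ is also a $\Psi$-instanton.
    Its curvature spans $\Lambda^2_{21}$, so $\Lambda^2_{21}(\Psi) = \Lambda^2_{21}$.
    The $\Psi$-instanton on $\wh{E(k)}$ then gives $c_1(\wh{E(k)}) \in \Lambda^2_{21}$, contradicting Equation~\eqref{eq:c1}.
\end{proof}

\end{document}
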